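\documentclass[11pt,twoside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\bsrho}{\boldsymbol{\rho}}
\newcommand{\bslambda}{\boldsymbol{\lambda}}
\newcommand{\bsell}{\boldsymbol{\ell}}
\newcommand{\bsd}{\boldsymbol{d}}

\title{Multi-Fuchsian limit cones via the trace identity}
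\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Danciger, Gu\'eritaud and Kassel showed that the so-called azimuthal supporting hyperplanes to the limit cone of a multi-Fuchsian representation are determined by simple closed curves.
We prove this by an induction on traces, using the trace identity of $\SL_2\RR$ and the convexity of one explicit function.
We then give elementary proofs of their two theorems on the shape of limit cones in $(\PSL_2\RR)^3$: we obtain polygons with at least $6g-4$ sides in genus~$g$, and an explicit strictly convex example with a dense set of corners.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\subsection{The limit cone}

Let $S$ be an orientable surface of finite type with $\chi(S)<0$.
The holonomies of $d$ complete hyperbolic structures on~$S$ form a representation $\bsrho=(\rho_1,\dots,\rho_d):\pi_1(S)\to(\PSL_2\RR)^d$, which is called \emph{multi-Fuchsian}.
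Writing $\lambda$ for translation length in~$\HH^2$, we attach to each $\gamma\in\pi_1(S)$ the vector
$$\bslambda_{\bsrho}(\gamma):=\big(\lambda(\rho_1(\gamma)),\dots,\lambda(\rho_d(\gamma))\big)\in\RR^d_{\geq0}.$$
Benoist's \emph{limit cone} $\Lambda_{\bsrho}$ \cite{ben97} is the smallest closed cone containing these vectors.

For $d=2$ and $S$ closed, finding $\Lambda_{\bsrho}$ amounts to finding the extreme length ratios between two metrics, and W.~Thurston \cite{thu86} showed that simple closed curves suffice for this; see \cite{gk17} for non-closed surfaces.
For $d\geq3$, the first limit cones were computed by Danciger--Gu\'eritaud--Kassel \cite{dgk} and, independently, by Nolte \cite{nolte}.
Our purpose is to give simpler proofs of the three theorems in the introduction of \cite{dgk}, namely Theorems \ref{thm:polygon}, \ref{thm:fish} and~\ref{thm:criterion} below.

\subsection{Main results}

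The first two theorems describe possible shapes for $d=3$.

\begin{theorem}\label{thm:polygon}
The closed orientable surface $S_g$ of genus $g\geq2$ admits a multi-Fuchsian representation $\bsrho:\pi_1(S_g)\to(\PSL_2\RR)^3$ for which $\PP\Lambda_{\bsrho}$ is a finite polygon with at least $6g-4$ sides.
\end{theorem}

\begin{theorem}\label{thm:fish}
Let $\gamma_1,\gamma_2,\gamma_3$ be simple closed curves on a one-holed torus~$S$, any two of which cross once.
Let $\rho_i$ be the holonomy of the hyperbolic structure in which $\gamma_i$ has trace $\pm3$ and the other two curves have trace $\pm4$, and let $\bsrho=(\rho_1,\rho_2,\rho_3)$.
Then $\PP\Lambda_{\bsrho}$ is strictly convex.
Each nonperipheral simple closed curve gives an extremal point of $\PP\Lambda_{\bsrho}$ which is conical (it has several supporting lines), and these points are dense in $\partial\PP\Lambda_{\bsrho}$.
\end{theorem}

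\begin{remark}
In \cite{dgk}, Theorem~\ref{thm:polygon} is proved with the smaller bound $4g-1$, and it is suggested that $6g-3$ might be attainable.
Nolte's method \cite{nolte} gives polyhedra with up to $3g-3$ vertices.
Theorem~\ref{thm:fish} is proved in \cite{dgk} with sufficiently large traces in place of $3$ and~$4$.
There, as here, the peripheral curve gives the interior point $[1:1:1]$.
\end{remark}

\subsection{Supporting hyperplanes and simple curves}

Behind both results is a criterion which uses the following notions from \cite{dgk}.

\begin{definition}
The \emph{simple hull} $\Lambda^s_{\bsrho}$ is the smallest closed convex cone containing $\bslambda_{\bsrho}(\gamma)$ for every simple closed curve~$\gamma$, peripheral or not.
A linear form $\Omega$ on~$\RR^d$ is \emph{azimuthal} if exactly one of its coefficients is negative and $\Omega(1,\dots,1)>0$.
We use the same word for the half-space $\{\Omega\geq0\}$ and for its co-oriented boundary.
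This hyperplane \emph{supports} a closed cone if $\Omega$ is nonnegative on the cone and vanishes at one of its nonzero points.
\end{definition}

\begin{theorem}[\cite{dgk}]\label{thm:criterion}
Let $d\geq2$ and let $\bsrho:\pi_1(S)\to(\PSL_2\RR)^d$ be multi-Fuchsian with no cusps.
Then $\Lambda_{\bsrho}$ and $\Lambda^s_{\bsrho}$ have the same azimuthal supporting hyperplanes.
\end{theorem}

(Zariski density of the image, assumed in \cite{dgk}, will not be needed.)

The original proof takes a sequence of record-breaking curves, passes to a limiting geodesic current, and shows that this current is a lamination by estimating asymptotically the effect of resolving a crossing.
We keep from \cite{dgk} the idea of combining resolutions with a convexity inequality, but apply it exactly, to a single curve.
A closed geodesic $\gamma$ that crosses itself can be written $\gamma=\alpha\beta$ with
$$|\Tr\gamma|=|\Tr\alpha|\,|\Tr\beta|+|\Tr\alpha^{-1}\beta|$$
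in every hyperbolic structure.
The length of $\gamma$ is then an increasing, convex, subhomogeneous function of three smaller lengths.
Such a function preserves azimuthal inequalities, and we conclude by induction.
No currents, laminations or error terms appear.

\begin{remark}
The principle that a well-chosen crossing can be resolved with positive signs is due to D.~Thurston \cite{thu14}, who established it topologically, for curve diagrams.
Lemma~\ref{lem:split} is a version for $2\times2$ matrices, which we prove directly.
For another use of positive coefficients to obtain convexity of lengths, see \cite{gup26}.
\end{remark}

The two families of examples, right-angled polygons and symmetric triples of tori, are those of \cite{dgk}.
For polygons, we run the same induction inside the reflection group.
For tori, a monotonicity property of exact formulas replaces the estimates of \cite{dgk} on thin triangles and on the decay of exterior angles.
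We rely only on classical hyperbolic geometry, recalled where it is used.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

\subsection{Reminders: traces}\label{subsec:traces}

For $a\in\PSL_2\RR$ we set $t(a):=|\Tr a|$.
Thus $t(a)=2\cosh(\lambda(a)/2)$ unless $a$ is elliptic, and $t(a)=0$ if and only if $a$ has order~$2$.
We call a pair $(a,b)$ \emph{additive} if
\begin{equation}\label{eq:additive}
t(ab)=t(a)\,t(b)+t(a^{-1}b).
\end{equation}
Lift $a,b$ to $\SL_2\RR$.
By the identity $\Tr(ab)=\Tr(a)\Tr(b)-\Tr(a^{-1}b)$, the pair is additive if and only if $\Tr(a)\Tr(b)\Tr(a^{-1}b)\leq0$.

Along a continuous path of injective representations of a group into $\PSL_2\RR$, the trace of a given element vanishes always or never.
Therefore \emph{additivity is preserved along such a path}.
Any two holonomies of complete hyperbolic structures on~$S$ are joined by such a path, up to conjugation in $\PGL_2\RR$: interpolate their Fenchel--Nielsen coordinates, a cusp being a boundary of length zero.

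\subsection{Convexity of the limit cone}\label{subsec:convex}

Let $\bsrho$ be multi-Fuchsian with no cusps.
If $\alpha,\beta\in\pi_1(S)$ do not commute, then $\rho_i(\alpha)$ and $\rho_i(\beta)$ are hyperbolic with no common fixed point.
Diagonalizing each of them and expanding the trace gives
\begin{equation}\label{eq:powers}
\bslambda_{\bsrho}(\alpha^k\beta^m)=k\,\bslambda_{\bsrho}(\alpha)+m\,\bslambda_{\bsrho}(\beta)+O(1)\qquad\text{as } k,m\to+\infty.
\end{equation}
If $\alpha,\beta$ commute, then their length vectors are proportional.
Hence $\Lambda_{\bsrho}$ is convex, as in \cite{ben97}, and so contains $\Lambda^s_{\bsrho}$.
This will only be used in Sections \ref{sec:polygon} and~\ref{sec:fish}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The simpleness criterion}\label{sec:criterion}

We deduce Theorem~\ref{thm:criterion} from the following statement, in which cusps are allowed.

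\begin{theorem}\label{thm:inequality}
Let $\bsrho$ be multi-Fuchsian and $\Omega$ azimuthal.
If $\Omega(\bslambda_{\bsrho}(\gamma))\geq0$ for all simple closed curves~$\gamma$, then the same holds for all $\gamma\in\pi_1(S)$.
\end{theorem}

The proof uses two lemmas.

\subsection{Azimuthality and sums of traces}

\begin{lemma}\label{lem:convex}
Let $x,y,z,w\in\RR^d_{\geq0}$ satisfy
$$\cosh w_i=2\cosh x_i\cosh y_i+\cosh z_i\qquad\text{for all } i.$$
An azimuthal form which is nonnegative at $x,y,z$ is nonnegative at~$w$.
The same is true with $z$ and the terms $\cosh z_i$ omitted.
\end{lemma}

\begin{proof}
For $m\geq2$, define $F:\RR^m\to\RR_{>0}$ by $\cosh F(u)=\sum_j\cosh u_j$, so that $|u_j|\leq F(u)$.
Differentiating twice in a direction $v$, we get
$$\textstyle F'\sinh F=\sum_jv_j\sinh u_j,\qquad F''\sinh F+F'^2\cosh F=\sum_jv_j^2\cosh u_j.$$
As $|\tanh u_j|\leq\tanh F$, the first equation gives $|F'|\cosh F\leq\sum_j|v_j|\cosh u_j$, whence $F'^2\cosh F\leq\sum_jv_j^2\cosh u_j$ by Cauchy--Schwarz.
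By the second equation, $F$ is convex.
Moreover $F(Cu)\leq CF(u)$ for $C\geq1$: indeed $\cosh(Cs)/\cosh s$ is nondecreasing in~$|s|$, so
$$\sum_j\cosh(Cu_j)\leq\frac{\cosh(CF(u))}{\cosh F(u)}\sum_j\cosh u_j=\cosh(CF(u)).$$
Both properties pass to the function
$$f(a,b,c):=F(a+b,a-b,c)=\arccosh(2\cosh a\cosh b+\cosh c),$$
which is also increasing in each variable on $\RR^3_{\geq0}$.

After scaling and renumbering, the form has coefficients $(-1,c_2,\dots,c_d)$ with $c_i\geq0$ and $C:=\sum_{i\geq2}c_i>1$.
Let $p_i:=(x_i,y_i,z_i)$.
By assumption $p_1\leq\sum_{i\geq2}c_ip_i$ coordinatewise, so
$$w_1=f(p_1)\leq f\Big(\sum_{i\geq2}c_ip_i\Big)\leq Cf\Big(\sum_{i\geq2}\frac{c_i}{C}\,p_i\Big)\leq\sum_{i\geq2}c_if(p_i)=\sum_{i\geq2}c_iw_i.$$
If $z$ is omitted, use $F(a+b,a-b)$ instead.
\end{proof}

\subsection{Choosing a crossing}

In this section the set $A$ below will be a torsion-free Fuchsian group.
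The extra generality is for Section~\ref{sec:polygon}.

\begin{lemma}\label{lem:split}
Let $h\in\PSL_2\RR$ be hyperbolic with axis~$\ell$.
Let $A\subset\PSL_2\RR$ be a set stable under $a\mapsto a^{-1}$, $a\mapsto a^2$ and $a\mapsto h^{\pm1}a$, all of whose elliptic elements have order~$2$.
Suppose that $\ell$ crosses its image under some element of~$A$.
Then $h=ab$ for an additive pair $(a,b)$ such that $a,b,a^{-1}b\in A$ and $t(a),t(b)\geq2$.
\end{lemma}

\begin{proof}
We may assume $h=\mathrm{diag}(\mu,\mu^{-1})$ with $\mu>1$.
For $a=\left(\begin{smallmatrix}p&q\\ r&s\end{smallmatrix}\right)$, set $\sigma(a):=-qr=1-ps$.
The line $a\cdot\ell$ has endpoints $p/r$ and $q/s$, so it crosses $\ell$ if and only if $pqrs<0$, that is, $0<\sigma(a)<1$.
Choose $a\in A$ for which $\sigma:=\sigma(a)$ lies in $(0,1)$ and exceeds a quarter of the supremum of $\sigma(A)\cap(0,1)$.

Replacing $a$ by $ha$ multiplies $p/s$ by~$\mu^2$, replacing it by $a^{-1}$ exchanges $p$ and~$s$, and neither move changes~$\sigma$.
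So we may assume $0<s\leq p\leq\mu s$.
Then $\Tr a>0$, hence $\Tr a\geq2$, and $\sigma(a^2)=(\Tr a)^2\sigma\geq4\sigma$.
Our choice of $\sigma$ forces $\sigma(a^2)\geq1$.
This means that the diagonal entries $p^2-\sigma\geq s^2-\sigma$ of $a^2$ have nonpositive product, so $s^2-\sigma\leq0$.

The elements $b:=a^{-1}h=(h^{-1}a)^{-1}$ and $a^{-1}b=(h^{-1}a^2)^{-1}$ belong to~$A$, and
$$\Tr b=\mu s+\frac{p}{\mu}>0,\qquad \Tr(a^{-1}b)=\mu(s^2-\sigma)+\frac{p^2-\sigma}{\mu}<\frac{p^2}{\mu}\leq ps<1.$$
No element of $A$ has $0<t<2$.
Therefore $\Tr b\geq2$ and $\Tr(a^{-1}b)\leq0$, and $(a,b)$ is additive.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inequality}}\label{subsec:induction}

Identify $\pi_1(S)$ with its image under~$\rho_1$, and argue by induction on $\lfloor t(\gamma)\rfloor$.
If $\gamma$ is trivial or a power of a simple closed curve, there is nothing to prove.
Otherwise $\gamma$ is hyperbolic and its axis crosses one of its translates.
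Lemma~\ref{lem:split} with $A=\pi_1(S)$ gives $\gamma=\alpha\beta$ with $(\alpha,\beta)$ additive.
By \eqref{eq:additive}, each of $\alpha,\beta,\alpha^{-1}\beta$ has $t\leq t(\gamma)-2$, so $\Omega\circ\bslambda_{\bsrho}$ is nonnegative on these three elements.
By Section~\ref{subsec:traces}, the pair $(\rho_i(\alpha),\rho_i(\beta))$ is additive for every~$i$.
Lemma~\ref{lem:convex}, applied to the values of $\frac12\bslambda_{\bsrho}$ at $\alpha,\beta,\alpha^{-1}\beta,\gamma$, now gives $\Omega(\bslambda_{\bsrho}(\gamma))\geq0$. \qed

\subsection{Proof of Theorem~\ref{thm:criterion}}

Let $\Omega$ be azimuthal, say with negative first coefficient.
Since there are no cusps, the convex cores of the $d$ surfaces are bi-Lipschitz equivalent, so all length ratios are bounded.
Thus $\Lambda_{\bsrho}$ and $\Lambda^s_{\bsrho}$ are cones over compact subsets of $\{x_1=1\}$.
Let $m$ and $m^s$ be the minima of $\Omega$ on these subsets.
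For all small $\varepsilon\geq0$ the form $\Omega-\varepsilon x_1$ is azimuthal, so Theorem~\ref{thm:inequality} shows that $m\geq\varepsilon$ if and only if $m^s\geq\varepsilon$.
Hence $m=0$ if and only if $m^s=0$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Polygonal limit cones}\label{sec:polygon}

We now turn to Theorem~\ref{thm:polygon}.
Following \cite[\S4]{dgk}, we pinch three right-angled polygons and adjust their short lengths so as to create vertices.
Here the adjustment is given by a formula, which places the vertices near three conics.

\subsection{Right-angled polygons}\label{subsec:fan}

Let $n:=2g+2$, and let $P$ be a right-angled hyperbolic $n$-gon with sides labelled counterclockwise by $\ZZ/n\ZZ$.
A \emph{diagonal} is a pair $e=\{j,k\}$ of nonadjacent sides, and $d(e)=d(j,k)$ denotes their distance.

The common perpendiculars from side $0$ to sides $2,\dots,n-2$ cut $P$ into right-angled pentagons.
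Their lengths $h_k:=d(0,k)$ can be prescribed freely in $\RR_{>0}$ and determine~$P$.
In particular, the space of such polygons is connected.
Let $y_2<\dots<y_{n-2}$ be the positions of their feet on side~$0$.
The formulas for right-angled pentagons and hexagons \cite[\S\S7.18--7.19]{bea} read
\begin{align*}
\cosh(y_{k+1}-y_k)&=\coth h_k\coth h_{k+1},\\
\cosh d(j,k)&=\sinh h_j\sinh h_k\cosh(y_k-y_j)-\cosh h_j\cosh h_k,\\
\cosh d(1,k)&=\sinh h_k\sinh(y_k-y_2).
\end{align*}
There is a symmetric formula for $d(j,n-1)$, and $d(1,n-1)=y_{n-2}-y_2$.

Suppose that $\log h_k=-X+o(X)$ for all~$k$, as $X\to+\infty$.
Then $y_{k+1}-y_k=2X+o(X)$, so that for every diagonal with $1\leq j<k\leq n-1$,
\begin{equation}\label{eq:tropical}
d(j,k)/X\longrightarrow L_0(j,k):=2(k-j-1)-\mathbf{1}_{j=1}-\mathbf{1}_{k=n-1}>0.
\end{equation}
On diagonals containing~$0$, the limit is $L_0:=0$.
If side $i$ plays the role of side~$0$, the limit becomes $L_i(j,k):=L_0(j-i,k-i)$.

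\subsection{Reduction to diagonals}

The reflections $r_1,\dots,r_n$ in the sides of $P$ generate a discrete group~$W$ with fundamental domain~$P$ and with defining relations $r_k^2=(r_kr_{k+1})^2=1$.
Its rotations have order~$2$.
The kernel of the map $W\to(\ZZ/2\ZZ)^2$ sending $r_k$ to $(1,0)$ or $(0,1)$, according to the parity of~$k$, is $\pi_1(S_g)$.

Three polygons $P_1,P_2,P_3$ thus define a multi-Fuchsian representation $\bsrho$ of $\pi_1(S_g)$, which extends to~$W$.
Write $\bsd(e)=(d_1(e),d_2(e),d_3(e))$ for the three lengths of a diagonal, and let $\mathcal C$ be the convex cone spanned by these finitely many vectors.
Since $4\,\bsd(j,k)=\bslambda_{\bsrho}((r_jr_k)^2)$, we have $\mathcal C\subset\Lambda_{\bsrho}$.

\begin{proposition}\label{prop:diagonals}
An azimuthal form $\Omega$ which is nonnegative on $\mathcal C$ is nonnegative on $\Lambda_{\bsrho}$.
\end{proposition}

\begin{proof}
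Identify $W$ with the reflection group of~$P_1$.
We first show that $\Omega(\bslambda_{\bsrho}(\gamma))\geq0$ when $\gamma=rr'$ is a product of two reflections of~$W$, by induction on $\lfloor t(\gamma)\rfloor$.
We may assume that $\gamma$ is hyperbolic, with axis~$\ell$.
Let $A$ be the set of products $uv$, where $u$ is one of the reflections $\gamma^kr$ with $k\in\ZZ$, and $v$ is any reflection of~$W$.
Since $(uv)^{-1}=u(uvu)$ and $(uv)^2=u(vuv)$, this set has the stability properties of Lemma~\ref{lem:split} for $h=\gamma$.

If the mirror of some reflection $v$ crosses $\ell$ obliquely, then $rv\cdot\ell$ crosses $r\cdot\ell=\ell$.
Lemma~\ref{lem:split} applies, and we conclude exactly as in Section~\ref{subsec:induction}, using the version of Lemma~\ref{lem:convex} without~$z$ when $\alpha^{-1}\beta$ has order~$2$.

Otherwise, all mirrors crossing $\ell$ are perpendicular to it.
Two consecutive ones cut out a segment of $\ell$ which lies in a single tile and is perpendicular to two of its sides.
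Then $\gamma$ shares its axis, hence a nontrivial power, with a conjugate of some $r_jr_k$, and so $\bslambda_{\bsrho}(\gamma)\in\mathcal C$.

Finally, given any nontrivial $\gamma\in\pi_1(S_g)$, choose a reflection $r\in W$ which does not preserve its axis.
The element $r(\gamma^kr\gamma^{-k})=(r\gamma r)^k\gamma^{-k}$ is a product of two reflections, and its length vector is $2k\,\bslambda_{\bsrho}(\gamma)+O(1)$ by \eqref{eq:powers}.
Hence $\Omega(\bslambda_{\bsrho}(\gamma))\geq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:polygon}}

Let $e_0:=\{1,3\}$.
For $i=1,2,3$, let $T_i$ be the set of diagonals other than $e_0$ which contain~$i$.
These sets are disjoint, and together with $e_0$ they account for $3n-10=6g-4$ diagonals.
By \eqref{eq:tropical}, the map $L:=(L_1,L_2,L_3)$ satisfies
\begin{align*}
L(2,k)&=\big(2k-7-\mathbf{1}_{k=n},\ 0,\ 2(n-k)+1-\mathbf{1}_{k=4}\big)&&\text{for }4\leq k\leq n,\\
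L(3,k)&=\big(2k-8-\mathbf{1}_{k=n},\ 2k-9,\ 0\big)&&\text{for }5\leq k\leq n.
\end{align*}
In each line, the ratio of the two nonzero entries is strictly monotone in~$k$.
So the points $[L(e)]$ for $e\in T_i$ are pairwise distinct when $i=2,3$, and also when $i=1$ by the symmetry $k\mapsto4-k$.
The vectors $L(e)$ span~$\RR^3$, since they include vectors with signs $(0,+,+)$, $(+,0,+)$, $(+,+,0)$.
We can therefore choose $w_1,w_2,w_3>0$ such that $(1,1,1)$ is interior to the convex cone spanned by the vectors $v(e):=(w_iL_i(e))_{1\leq i\leq3}$.

For large $X$ and each cyclic permutation $(i,j,k)$ of $(1,2,3)$, define $P_i$ by prescribing the lengths of the diagonals containing~$i$:
$$d_i(e):=\frac{v_j(e)^2}{v_k(e)}\exp(-w_iX)\ \text{ for } e\in T_i,\qquad d_i(e_0):=X\exp(-w_iX)\ \text{ if } i\neq2.$$
By Section~\ref{subsec:fan}, $\bsd(e)/X\to v(e)$ for every diagonal~$e$.
In particular, $(1,1,1)$ is interior to $\mathcal C$ for large~$X$.

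Fix $(i,j,k)$ and let $N:=X\exp(w_iX)$.
The positive numbers $s_e:=v_j(e)/v_k(e)$ for $e\in T_i$ are pairwise distinct, and
\begin{equation}\label{eq:conic}
[Nd_i(e):d_j(e):d_k(e)]\underset{X\to+\infty}{\longrightarrow}
\begin{cases}[s_e^2:s_e:1]&\text{if } e\in T_i,\\ [1:0:0]&\text{otherwise.}\end{cases}
\end{equation}
(In the second case $Nd_i(e)\geq X^2$, while the other two entries are $O(X)$.)
We draw two conclusions for large~$X$.

First, $\PP\mathcal C$ has at least $6g-4$ vertices.
Indeed, for $e\in T_i$, the value of $(Nx_i-2s_ex_j)/x_k$ at $\bsd(e')$ tends to $(s_{e'}-s_e)^2-s_e^2$ if $e'\in T_i$, and to $+\infty$ otherwise.
So it is minimal only for $e'=e$, and $[\bsd(e)]$ is a vertex given by no other diagonal.
The same holds for~$e_0$, the only diagonal for which $(d_1+d_3)/d_2\to0$.

Second, every form $\Omega\geq0$ defining a facet of $\mathcal C$ is azimuthal.
We know that $\Omega(1,1,1)>0$, and $\Omega$ has a negative coefficient since it vanishes at a point of $\RR^3_{>0}$.
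Suppose that it has two, say $\Omega=x_i-ax_j-bx_k$ with $a,b>0$.
By \eqref{eq:conic}, the diagonal $e\in T_i$ with the least $s_e$ maximizes both $x_j/x_i$ and $x_k/x_i$ on $\PP\mathcal C$.
Then $\Omega/x_i$ is minimal at the single point $[\bsd(e)]$, and not along a side: contradiction.

Proposition~\ref{prop:diagonals} now gives $\Lambda_{\bsrho}=\mathcal C$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A strictly convex limit cone}\label{sec:fish}

It remains to prove Theorem~\ref{thm:fish}.
On a punctured torus, length is a convex function of the homology class with corners in the rational directions, as McShane and Rivin \cite{mr95} discovered.
We shall see that, on a suitable quadrant, certain \emph{differences} of length functions are convex as well.
Like \cite[\S5]{dgk}, we interpolate along Farey subdivisions.

\subsection{Markoff triples}

Identify nonperipheral simple closed curves on the one-holed torus $S$ with primitive vectors of $\ZZ^2$ up to sign, so that $\gamma_2=(1,0)$, $\gamma_3=(0,1)$ and $\gamma_1=\gamma_2-\gamma_3$.
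We recall two facts which go back to Fricke (see \cite{bow98,gol09}).
Any $x,y,z>2$ with $x^2+y^2+z^2<xyz$ are the values of $t$ at $\gamma_1,\gamma_2,\gamma_3$ for a unique complete hyperbolic structure with no cusp.
Moreover, for any basis $(\alpha,\beta)$ of~$\ZZ^2$, the numbers $t(\beta\pm\alpha)$ are the two roots $Z$ of
\begin{equation}\label{eq:markoff}
t(\alpha)^2+t(\beta)^2+Z^2-t(\alpha)\,t(\beta)\,Z=2-t(\partial S).
\end{equation}
For each of $\rho_1,\rho_2,\rho_3$ the right-hand side is $-7$.
In particular, the peripheral curve gives the point $[1:1:1]$.

Let $\ell_i:=\frac12\lambda\circ\rho_i$.
We drop the index $i$ in statements which hold for all three structures.
For a basis $(\alpha,\beta)$, the numbers $t_k:=t(\beta+k\alpha)>2$ satisfy $t_{k+1}+t_{k-1}=t(\alpha)\,t_k$ for all $k\in\ZZ$.
Solving this recurrence, we find $H>0$ and $\tau=\tau(\alpha,\beta)\in\RR$ such that
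\begin{equation}\label{eq:twist}
\cosh\ell(\beta+k\alpha)=H\cosh\big(\tau+k\,\ell(\alpha)\big)\qquad\text{for all }k\in\ZZ.
\end{equation}
Substitution in \eqref{eq:markoff} gives $H^2=1+11/(t(\alpha)^2-4)$.
Thus $H=H(\ell(\alpha))>1$, where $H(\cdot)$ is a decreasing function which does not depend on~$i$.
From \eqref{eq:twist} we also read off
\begin{equation}\label{eq:tau}
\tau(\alpha,m\alpha\pm\beta)=m\,\ell(\alpha)\pm\tau(\alpha,\beta)\qquad\text{for all }m\in\ZZ.
\end{equation}

\subsection{Comparing the three representations}

Let $I\subset\RR^2$ be the segment $[\gamma_2,\gamma_3]$.

\begin{proposition}\label{prop:compare}
The $\ell_i$ extend to continuous $1$-homogeneous functions on $\RR^2_{\geq0}$.
On~$I$, for $j=2,3$:
\begin{enumerate}
\item\label{it:order} $\ell_j\leq\ell_1$;
\item\label{it:convex} $\ell_1$ and $\ell_j-\ell_1$ are convex;
\item\label{it:corner} $\ell_1$ has a corner at each rational interior point, hence is strictly convex;
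\item\label{it:end} $\ell_j\geq\ell_j(\gamma_j)$ and $\ell_1\leq\ell_1(\gamma_j)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start from the list $(\gamma_2,\gamma_3)$ and repeatedly insert between any two neighbors their sum.
Neighbors always form a basis, and every primitive vector of $\RR^2_{\geq0}$ eventually appears.

\eqref{it:order} We claim that $\tau(\alpha,\beta)\geq0$ for all neighbors $\alpha,\beta$.
This condition is equivalent to $t(\alpha+\beta)\geq t(\alpha-\beta)$, so it is symmetric in $\alpha,\beta$.
It holds for $\gamma_2,\gamma_3$, as the three traces of $\gamma_2+\gamma_3$ are $13,8,8$.
It passes from $(\alpha,\beta)$ to $(\alpha,\alpha+\beta)$ by \eqref{eq:tau}, proving the claim.
So $t(\alpha+\beta)$ is the larger root of \eqref{eq:markoff}:
$$2\,t(\alpha+\beta)=t(\alpha)\,t(\beta)+\sqrt{(t(\alpha)^2-4)(t(\beta)^2-4)-44}.$$
This increases with $t(\alpha)$ and $t(\beta)$.
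Hence $\ell_j\leq\ell_1$ propagates from $\gamma_2,\gamma_3$ to all the lists, and then to $I$ by the continuity proved next.

\eqref{it:convex} Three consecutive terms $\beta,\alpha,\beta'$ of a list satisfy $\beta+\beta'=m\alpha$ for some integer $m\geq1$.
By \eqref{eq:tau}, $\tau(\alpha,\beta)+\tau(\alpha,\beta')=m\,\ell(\alpha)$.
Both terms being nonnegative, \eqref{eq:twist} gives
$$B:=\ell(\beta)+\ell(\beta')-m\,\ell(\alpha)=D\big(\ell(\alpha),\ell(\beta)\big)+D\big(\ell(\alpha),\ell(\beta')\big),$$
where $D(a,b):=b-\tau$ with $\tau=\arccosh\big(\cosh b/H(a)\big)<b$.
The function $D$ is positive.
It decreases with $a$ because $H$ does, and with $b$ because $\partial\tau/\partial b=\tanh b/\tanh\tau>1$.
Therefore $B_j\geq B_1>0$.

These inequalities say that the piecewise linear interpolations of $\ell_1$ and of $\ell_j-\ell_1$ along any list are convex.
So $\ell_1$, $\ell_j-\ell_1$ and their sum $\ell_j$, extended by homogeneity, are convex on the rational points of~$I$, and extend continuously to its interior.
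For any basis, \eqref{eq:twist} yields
\begin{equation}\label{eq:derivative}
k\big(\ell(\alpha+\beta/k)-\ell(\alpha)\big)\underset{k\to+\infty}{\longrightarrow}\tau(\alpha,\beta)+\log H(\ell(\alpha)),
\end{equation}
which gives continuity at the endpoints.

\eqref{it:corner} By \eqref{eq:derivative} and \eqref{eq:tau}, the derivatives of $\ell$ at $\alpha$ in the directions $\beta$ and $-\beta$ add up to $2\log H>0$.

\eqref{it:end} The second inequality follows from convexity, as $\ell_1(\gamma_2)=\ell_1(\gamma_3)$.
For the first, we may take $j=2$ by symmetry.
Consider $\rho_2$ and $(\alpha,\beta)=(\gamma_2,\gamma_3)$, and let $a:=\ell_2(\gamma_2)$.
We have $\tau=a/2$ since $t(\beta)=t(\beta-\alpha)$, and $H^2=16/5>3>\exp(a)$.
So the derivative \eqref{eq:derivative} exceeds~$a$.
By convexity $\ell_2(\gamma_2+y\gamma_3)\geq(1+y)\,a$ for all $y\geq0$, which means that $\ell_2\geq a$ on~$I$.
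\end{proof}

\subsection{Proof of Theorem~\ref{thm:fish}}

Let $\bsell:=(\ell_1,\ell_2,\ell_3)$.
For $s\in[0,1]$, set
$$m_s:=\min_I\frac{(1-s)\,\ell_2+s\,\ell_3}{\ell_1},\qquad\Omega_s(x):=-m_sx_1+(1-s)\,x_2+s\,x_3.$$
We have $0<m_s<1$ (test the midpoint of~$I$), so $\Omega_s$ is azimuthal.
By Proposition~\ref{prop:compare}, the nonnegative function
$$\Omega_s\circ\bsell=(1-s)(\ell_2-\ell_1)+s\,(\ell_3-\ell_1)+(1-m_s)\,\ell_1$$
is strictly convex on~$I$, with a corner at each rational interior point.
It thus has a unique zero $z(s)$, which depends continuously on~$s$ by compactness.
Proposition~\ref{prop:compare}\eqref{it:end} gives $z(0)=\gamma_2$ and $z(1)=\gamma_3$, so $z:[0,1]\to I$ is onto.

Let $J_1:=\PP\bsell(I)$, let $J_j$ be its image under the exchange of $x_1$ and $x_j$, and let $J:=J_1\cup J_2\cup J_3$.
Every permutation of the curves $\gamma_i$ is induced by an element of $\GL_2\ZZ$, which permutes the $\ell_i$ in the same way.
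Hence the nonperipheral simple closed curves give a dense subset of~$J$.
The three points $p_i:=[\bsell(\gamma_i)]$ span a triangle centered at $[1:1:1]$, so $\Pi:=\PP\Lambda^s_{\bsrho}$ is the convex hull of~$J$ and has nonempty interior.

On $J_1$ we have $x_1\geq x_j$, whereas in $\Omega_s$ the coefficient of $x_1$ is less than that of~$x_j$.
Exchanging these two coordinates therefore either fixes the point or strictly increases~$\Omega_s$.
It follows that $\Omega_s$ is nonnegative on~$\Pi$ and vanishes there only at $[\bsell(z(s))]$.
By symmetry and surjectivity of~$z$, \emph{each point of $J$ is the only point of $\Pi$ on some azimuthal supporting line}.

In particular $J_1$ is a connected subset of the circle $\partial\Pi$.
It contains $p_2$ and $p_3$ but not~$p_1$, so it contains the arc from $p_2$ to $p_3$ which avoids~$p_1$.
By symmetry, $J=\partial\Pi$.
Thus $\Pi$ is strictly convex and is an intersection of azimuthal half-planes.
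Theorem~\ref{thm:inequality} and Section~\ref{subsec:convex} give $\PP\Lambda_{\bsrho}=\Pi$.

Finally we check that the nonperipheral simple closed curves give conical points.
The point $p_2$ lies on the two supporting lines $x_2=m_0x_1$ and $x_2=m_0x_3$.
By symmetry, it is enough to show that a rational interior point $q$ of $I$ equals $z(s)$ for more than one~$s$.
Suppose that $s$ is unique, and let $q_k=z(s_k)$ tend to $q$ from one side.
Then $s_k\to s$, and $\Omega_{s_k}(\bsell(q_k)-\bsell(q))\leq0$.
Dividing by $|q_k-q|$, we see that the derivative of $\Omega_s\circ\bsell$ at its minimum~$q$, towards that side, is nonpositive, hence zero.
This holds on both sides, contradicting the corner at~$q$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
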